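\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\boldsymbol{1}}
\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother
\begin{document}
\title{The Husimi Information Metric and a higher bound for all measurements on $N$ copies in the Quantum Estimation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A restricted class of quantum measurements may obey an estimation bound higher than that of the symmetric logarithmic derivative. Ghikas and Oikonomou proposed such a bound, built from the Husimi function, for special measurements on one qubit. We prove a higher bound for all measurements that act jointly on at most $N$ copies, in every dimension $d$ and at every state of full rank. It rests on the inequality
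$\tr(J^{-1}G)\leq N(d\bar\ell-1)\leq 2dN^{3/2}-N$,
where $J$ and $G$ are the quantum and classical Fisher metrics and $\bar\ell$ is the mean number of rows of a random Young diagram. The cases $N=1,2$ are the inequalities of Gill and Massar and of Zhu and Hayashi. The Husimi metric attains the new inequality within an absolute constant factor at every state. It maximizes the trace if and only if $d=2$, or $N\leq2$, or the state is maximally mixed, which disproves a conjecture of Zhu. For three copies we obtain $\tr(J^{-1}G)\leq(4+\sqrt3)(d-1)$, with the best possible constant.
\end{abstract}
\textbf{Mathematics Subject Classification.} 81P50, 81P15, 62F12, 20C30\\
\textbf{Keywords} information metrics, quantum estimation problem, collective measurements, Husimi function, estimation bounds.

\section{Introduction}

The Cram\'er--Rao inequality limits the accuracy of a classical estimator in terms of the Fisher metric of the model. For a quantum system each measurement has its own Fisher metric, and all of them lie below the metric $J$ of the symmetric logarithmic derivative (SLD) \cite{helstrom,bc}. No other monotone quantum metric gives a higher estimation bound \cite{petz}. Ghikas and Oikonomou \cite{go} asked whether a higher bound holds for a class of measurements. They constructed a metric from the Husimi function of one qubit and exhibited special measurements, depending on the true value of the parameter, for which their bound exceeds the SLD bound. They left open the determination of the general class of measurements with such a limited accuracy.

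A natural class consists of the measurements that act jointly on at most $N$ copies of a $d$-level system. The information that such a measurement gives on all parameters together is $\tr(J^{-1}G)$, where $G$ is its Fisher metric. The SLD inequality bounds this trace by $N(d^2-1)$. Gill and Massar \cite{gm} proved the bound $d-1$ for one copy, and Zhu and Hayashi \cite{zhu,zh} the bound $3(d-1)$ for two. The extension to collective measurements is described in \cite{zh} as a long-standing open problem; an early study is \cite{slater1}. Zhu \cite{zhu} showed that all measurements made of coherent states have the same trace, and conjectured that this value is the maximum for every $N$ and every state. Bounds in terms of commutators of the logarithmic derivatives are given in \cite{ccy}. The closest results for general $N$ are recent. Building on \cite{cll}, Keskin, Luo, Majid and Radzihovsky \cite{klmr} proved an estimate which bounds the trace by $2N^{3/2}/\lambda_{\min}$, where $\lambda_{\min}$ is the smallest eigenvalue of the state. This has the right order near the maximally mixed state but diverges as $\lambda_{\min}\to0$. Nayak and Zhou \cite{nz} found the right order for the rotations of a state that is maximally mixed on a subspace. In the other direction, Pelecanos, Spilecki and Wright \cite{psw} constructed an unbiased estimator whose variance is controlled by the number of rows of a Young diagram.

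Here we prove an inequality for every $N$ that has the right order at every spectrum. It replaces $1/\lambda_{\min}$ by $d$, replaces $2\sqrt N$ by a smaller quantity that depends on the state, and contains the one-copy and two-copy inequalities with their exact constants. The answer to the question of \cite{go} is then that \emph{every} measurement in the class obeys a bound strictly higher than the SLD bound when the whole state is estimated. The ratio of the two bounds is at least $d/(2\sqrt N)$. The Husimi function enters as a nearly optimal member of the class. We determine exactly when it is optimal, and find that Zhu's conjecture fails at every state other than the maximally mixed one as soon as $d\geq3$ and $N\geq3$.

We first recall the estimation inequalities and the phase-space description of $N$ copies. Next we express the trace through one-copy marginals. We then state the general bound, treat three copies, compare the bound with the Husimi metric and give an application. The proofs of the theorems are in the appendices.

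\section{The classical and quantum estimation problem for several copies}

Let $\rho_\xi$ be a smooth family of density matrices on $\mathcal H=\mathbb C^d$, $d\geq2$. We work at a point $\rho$ of full rank, with eigenvalues $\lambda_1\geq\dots\geq\lambda_d>0$. A measurement on $N$ copies is a POVM $\Pi(x)\,dx$ on $\mathcal H^{\otimes N}$. Here $dx$ is a reference measure on an arbitrary outcome space; in finite dimension such a density always exists. The POVM may be designed for the point $\rho$, but it is held fixed when we differentiate. The probability density and the classical Fisher metric are
\begin{equation}
p(x)=\tr[\rho_\xi^{\otimes N}\Pi(x)],\qquad
(G_\Pi)_{ij}=\int p(x)\,\partial_i\log p(x)\,\partial_j\log p(x)\,dx .
\end{equation}
The SLD metric of one copy is defined by
\begin{equation}
\partial_i\rho=\tfrac12(\rho L_i+L_i\rho),\qquad J_{ij}=\tr(\partial_i\rho\,L_j),
\end{equation}
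and we assume that the $\partial_i\rho$ are linearly independent. The covariance matrix $V$ of a locally unbiased estimator satisfies
\begin{equation}\label{cr}
V\geq G_\Pi^{-1}\geq (NJ)^{-1}.
\end{equation}

For one parameter both inequalities can be saturated, so a higher bound for a large class of measurements must involve several parameters. This can be seen in \cite{go} as well. The phase-space derivative used there for the azimuthal angle is a multiple $\kappa L$ of the SLD. The corresponding metric is $\kappa^2J$ and the deviation operator is $(1-\kappa)\partial\rho$. For a fixed POVM and a locally unbiased estimator, Corollary 2 of \cite{go} therefore reads $V\kappa^2J\geq\kappa^2$, which is the SLD bound. We keep these two standard assumptions and consider
\begin{equation}
\gamma(\Pi)=\tr(J^{-1}G_\Pi),\qquad \Gamma_N(\rho)=\sup_\Pi\gamma(\Pi).
\end{equation}
These are defined for the full model with $d^2-1$ parameters, and they do not depend on the coordinates. For a submodel the trace runs over part of a $J$-orthonormal basis and can only be smaller.

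\section{Phase-space correspondence for $N$ copies}

We use the standard representation theory of the unitary and symmetric groups \cite{fulton,ov}. Schur--Weyl duality gives
\begin{equation}
\mathcal H^{\otimes N}=\bigoplus_\mu V_\mu\otimes\mathcal S_\mu ,\qquad
\rho^{\otimes N}=\bigoplus_\mu\pi_\mu(\rho)\otimes\one .
\end{equation}
Here $\mu=(\mu_1\geq\dots\geq\mu_d\geq0)$ runs over the Young diagrams with $N$ boxes, $(\pi_\mu,V_\mu)$ is an irreducible representation of $GL(d)$, and $\mathcal S_\mu$ is an irreducible representation of the symmetric group, of dimension $f^\mu$. We write $P_\mu$ for the projector on the summand, $\ell(\mu)$ for the number of nonzero rows, and $s_\mu(\lambda)=\tr\pi_\mu(\rho)$. Given an orthonormal basis, $E_{ij}$ is the sum of $|i\rangle\langle j|$ over the $N$ copies. These operators act on $V_\mu$, and $[E_{ij},E_{kl}]=\delta_{jk}E_{il}-\delta_{il}E_{kj}$. The unit highest weight vector $v_\mu$ satisfies $E_{ii}v_\mu=\mu_iv_\mu$ and $E_{ij}v_\mu=0$ for $i<j$. All weights of $V_\mu$ are majorized by $\mu$.

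The \emph{coherent vectors} are the nonzero multiples of $\pi_\mu(U)v_\mu$ with $U$ unitary. Every invertible matrix is a unitary times an upper triangular matrix, so $\pi_\mu(g)$ maps coherent vectors to coherent vectors for all $g\in GL(d)$. With $dU$ the normalized Haar measure, the operators
\begin{equation}
\Pi_H(\mu,U)=\dim V_\mu\;\pi_\mu(U)|v_\mu\rangle\langle v_\mu|\pi_\mu(U)^\dagger\otimes\one
\end{equation}
form a POVM. This is Keyl's measurement \cite{keyl}. Its probability density is the Husimi function of $\rho^{\otimes N}$, and we call it the \emph{Husimi measurement}. For $N=1$ and $d=2$ its Fisher metric is the Husimi metric of \cite{slater2,go}.

Let $e_k$ denote one box in row $k$. The projectors
\begin{equation}
P_{\mu,k}=P_\mu\,(P_{\mu-e_k}\otimes\one),
\end{equation}
where $\mu-e_k$ is a diagram for the first $N-1$ copies, are mutually orthogonal and sum to $\one$. They are linear combinations of permutations. We put
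\begin{equation}
\hat\ell=\sum_\mu\ell(\mu)P_\mu,\qquad
\hat k=\sum_{\mu,k}kP_{\mu,k},\qquad
X=\sum_{a<N}(a\,N),
\end{equation}
where $(a\,b)$ exchanges two copies. The Jucys--Murphy element $X$ equals $\mu_k-k$ on the range of $P_{\mu,k}$. More generally, on the range of $P_\mu$ the eigenvalues of $\sum_{a<m}(a\,m)$ are contents (column minus row) of boxes of $\mu$ \cite{ov}. Conjugating by a permutation, we get
\begin{equation}\label{jm}
\sum_{a\in C}(a\,N)\geq\one-\hat\ell\qquad\text{for every }C\subseteq\{1,\dots,N-1\}.
\end{equation}

The bounds will involve the state $\omega=\rho^{\otimes(N-1)}\otimes\one/d$ and the two means
\begin{equation}
\bar\ell=\tr(\omega\hat\ell),\qquad \bar k=\tr(\omega\hat k).
\end{equation}
They are explicit functions of the spectrum, since Schur's lemma gives
\begin{equation}\label{law}
\tr(\omega P_{\mu,k})=f^\nu s_\nu(\lambda)\,\frac{\dim V_\mu}{d\,\dim V_\nu},\qquad \nu=\mu-e_k .
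\end{equation}
In words, we draw the diagram $\nu$ of $N-1$ copies of $\rho$ and add one random box. Then $\bar k$ is the mean row of this box and $\bar\ell$ is the mean number of rows of the result.

\section{The information metric of a measurement}

For a positive operator $\sigma$ on $\mathcal H^{\otimes N}$, let $M(\sigma)$ be the sum of its $N$ one-copy marginals, so that $\langle j|M(\sigma)|i\rangle=\tr(\sigma E_{ij})$. The same formula defines $M$ for operators on $V_\mu$. A POVM determines the states
\begin{equation}\label{ens}
\sigma_x=\frac{(\rho^{1/2})^{\otimes N}\,\Pi(x)\,(\rho^{1/2})^{\otimes N}}{p(x)},\qquad
\int p(x)\,\sigma_x\,dx=\rho^{\otimes N}.
\end{equation}
Conversely, every ensemble with average $\rho^{\otimes N}$ comes from a POVM. The following change of variables is known; see \cite{zhu,zh,klmr}.

\begin{lem}\label{trace}
With $M_x=M(\sigma_x)$,
\begin{equation}\label{gamma}
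\gamma(\Pi)=\int p(x)\tr[\rho^{-1}(M_x-N\rho)^2]\,dx=\int p(x)\tr(\rho^{-1}M_x^2)\,dx-N^2 .
\end{equation}
\end{lem}
\begin{proof}
The derivative of $\log p(x)$ along a traceless Hermitian direction $\delta$ is $\tr(\delta Y)$, where $Y=\rho^{-1/2}(M_x-N\rho)\rho^{-1/2}$. Since $\tr(\rho Y)=0$, the operator $Y$ is the SLD of the traceless direction $(\rho Y+Y\rho)/2$. This direction is therefore the gradient of $\log p(x)$ in the metric $J$. Its squared length is $\tr(\rho Y^2)=\tr[\rho^{-1}(M_x-N\rho)^2]$. The second form follows from $\tr M_x=N$.
\end{proof}

It is convenient to put
\begin{equation}
F(\sigma)=\frac{\tr[\rho^{-1}M(\sigma)^2]}{\tr\sigma},\qquad F(\phi)=F(|\phi\rangle\langle\phi|).
\end{equation}
Then $F$ is nonnegative and homogeneous of degree one in $\sigma$, and $\gamma(\Pi)+N^2=\int F(p(x)\sigma_x)\,dx$.

Averaging $\Pi(x)$ over permutations does not change $p(x)$ for any state. We may thus assume that each $\sigma_x$ commutes with all permutations. For such a $\sigma$, and for a real linear combination $A$ of the $P_{\mu,k}$, we define
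\begin{equation}
M_A(\sigma)=N\tr_{1,\dots,N-1}(\sigma A).
\end{equation}
Then $M_{\one}=M$, and $M_A\geq0$ when $A\geq0$. Since $M_A$ is linear in $\sigma$, its average is the same for all measurements:
\begin{equation}\label{avg}
\int p(x)\tr[\rho^{-1}M_A(\sigma_x)]\,dx=Nd\,\tr(\omega A).
\end{equation}
Our method is to compare $M^2$ with a suitable $M_A$.

For the Husimi measurement each $\sigma_x$ has the form $|\phi\rangle\langle\phi|\otimes\one/f^\mu$ with $\phi$ a unit coherent vector. In a basis for which $\phi$ is the highest weight vector, $M_x=\diag(\mu_1,\dots,\mu_d)$.

\section{Existence of a higher bound}

\subsection{The General Bound}

\begin{thm}\label{main}
For all $d\geq2$, $N\geq1$ and every state $\rho$ of full rank,
\begin{equation}\label{sandwich}
N(d\bar k-1)\leq\gamma(\Pi_H)\leq\Gamma_N(\rho)\leq N(d\bar\ell-1).
\end{equation}
Moreover $\bar\ell<d$ and $\bar\ell\leq2\sqrt N$. In particular, every POVM on $N$ copies satisfies
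\begin{equation}
\tr(J^{-1}G_\Pi)\leq 2dN^{3/2}-N .
\end{equation}
\end{thm}

The proof is in Appendix \ref{appA}. For $N\leq2$ the added box always lies in the last row, so $\bar k=\bar\ell$ and all four terms of (\ref{sandwich}) coincide. Their value is $d-1$ for $N=1$. For $N=2$ we have $\bar\ell=(3d-1)/(2d)$ and the value is $3(d-1)$. These are the results of \cite{gm} and \cite{zh}.

Now suppose that $n$ copies are divided into fixed groups of at most $N$. We allow every POVM whose elements are tensor products over the groups, and every coarse graining of such a POVM. This includes all schemes in which the groups are measured in turn and each measurement is chosen from the earlier outcomes.

\begin{cor}\label{est}
For every measurement in this class, every model through $\rho$, every locally unbiased estimator and every weight matrix $W\geq0$,
\begin{equation}
\tr(WV)\geq\frac{\left(\tr\sqrt{J^{-1/2}WJ^{-1/2}}\right)^2}{n(d\bar\ell-1)} .
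\end{equation}
For the full model and $W=J$ this is the SLD bound $(d^2-1)/n$ multiplied by
\begin{equation}\label{factor}
\frac{d^2-1}{d\bar\ell-1}.
\end{equation}
This factor is strictly greater than $1$ and is at least $d/(2\sqrt N)$.
\end{cor}

The bound depends only on the model and on $N$. It is a consequence of the first inequality in (\ref{cr}), so it never exceeds the classical Fisher bound of the measurement actually used.

\subsection{Three-copy case}

The first case beyond \cite{gm,zh} is $N=3$. Here a refinement of the argument gives the best constant.

\begin{thm}\label{three}
For all $d\geq2$ and every state $\rho$ of full rank,
\begin{equation}\label{threebound}
\Gamma_3(\rho)\leq(4+\sqrt3)(d-1)-(2-\sqrt3)(1-\tr\rho^2).
\end{equation}
The constant $4+\sqrt3$ cannot be lowered:
\begin{equation}
\lim_{d\to\infty}\ \sup_\rho\ \frac{\Gamma_3(\rho)}{d-1}=4+\sqrt3 .
\end{equation}
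\end{thm}

The proof is in Appendix \ref{appB}. The best constants in $\Gamma_N\leq c_N(d-1)$ thus begin with $c_1=1$, $c_2=3$, $c_3=4+\sqrt3$. For comparison, the same computation gives
\begin{equation}\label{husimi3}
\gamma(\Pi_H)=5(d-1)+\tfrac13(d-2)(1-\tr\rho^2)\leq\tfrac{16}3(d-1)\qquad(N=3).
\end{equation}
Since $16/3<4+\sqrt3$, the best measurement can exceed the Husimi measurement by a fixed fraction in high dimension.

\subsection{Maximizing the information}

We now ask how close the Husimi metric comes to the maximum in general. Define an effective rank of $\rho$ by
\begin{equation}
R=\min_{0\leq m\leq d}\left(m+2\sqrt{Nq_m}\right),\qquad q_m=\sum_{i>m}\lambda_i .
\end{equation}

\begin{thm}\label{order}
For all $d\geq2$, $N\geq1$ and every state $\rho$ of full rank, $\bar\ell\leq R+1$ and
\begin{equation}
\tfrac18N(d-1)R\leq\gamma(\Pi_H)\leq\Gamma_N(\rho)\leq N(d\bar\ell-1)\leq3N(d-1)R .
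\end{equation}
\end{thm}

Thus the upper bound of Theorem \ref{main} is attained within a factor $24$ at every state, by one measurement that does not depend on the state. At the maximally mixed state $R=\min(d,2\sqrt N)$, so the order $dN^{3/2}$ in Theorem \ref{main} is also optimal. The lower bound on $\gamma(\Pi_H)$ is deduced from the variance formula of \cite{psw}; see Appendix \ref{appC}.

Exact optimality is much rarer.

\begin{thm}\label{class}
Let $\rho$ have full rank. Then $\gamma(\Pi_H)=\Gamma_N(\rho)$ if and only if
\[
d=2,\qquad\text{or}\qquad N\leq2,\qquad\text{or}\qquad\rho=\one/d .
\]
\end{thm}

Optimality in these three cases goes back to \cite{gm,zhu,zh}. The new statement is that there are no others. It disproves the conjecture of \cite{zhu}, already for three copies of a qutrit. The proof, in Appendix \ref{appD}, constructs a better POVM in every remaining case.

\subsection{An application}

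Consider a noisy preparation
\begin{equation}
\rho=(1-\eta)\rho_0+\eta\,\one/d,\qquad 0<\eta<1,
\end{equation}
where $\rho_0$ has rank $r<d$. Then $q_r\leq\eta$, and Theorem \ref{order} gives $\bar\ell\leq r+1+2\sqrt{N\eta}$. For the full model Corollary \ref{est} becomes
\begin{equation}
\tr(JV)\geq\frac{(d^2-1)^2}{nd\,\bigl(r+1+2\sqrt{N\eta}\bigr)} .
\end{equation}
The left side is four times the mean squared Bures error, to leading order. Here $\lambda_{\min}=\eta/d$, so the estimate $2N^{3/2}/\lambda_{\min}$ gives no improvement on the SLD bound when $\eta\leq2\sqrt N/d$. For example, take ten qubits ($d=1024$), $r=2$, $\eta=0.01$ and $N=100$. That estimate is then weaker than the SLD bound, whereas $\bar\ell\leq5$ and the factor (\ref{factor}) exceeds $200$.

\section{Discussion}

The search for a higher bound in \cite{go} concerned one qubit and a special family of POVMs. We have obtained a bound for every dimension and for all measurements on at most $N$ copies. The total information that they can give is determined, within absolute constants, by the effective rank $R$. The phase-space description supplies a measurement that reaches this order at all states simultaneously, although it is exactly optimal only in the three cases of Theorem \ref{class}.

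We have not determined $\Gamma_N(\rho)$ exactly outside those cases, nor the constants $c_N$ for $N\geq4$. We have not tried to optimize the factor $24$. Our optimality statements concern the trace $\tr(J^{-1}G)$. Equality in Corollary \ref{est} would require, in addition, that the information be distributed over the parameters in prescribed proportions. Finding the attainable error for a general weight matrix remains open.

\appendix
\section{Proof of Theorem \ref{main} and Corollary \ref{est}}\label{appA}

We dominate a quadratic expression by a linear one which does not depend on the outcome. A Cauchy--Schwarz step of this kind was used for flat spectra in \cite{nz}. The new ingredient is the operator
\begin{equation}
K=X+\hat\ell
\end{equation}
together with Lemma \ref{key}. On the range of $P_{\mu,k}$ it equals $\mu_k-k+\ell(\mu)\geq1$, so $K$ is positive and invertible. In both lemmas $\sigma$ is a state that commutes with all permutations.

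\begin{lem}\label{cs}
Let $A=\sum t_{\mu,k}P_{\mu,k}$ with all $t_{\mu,k}>0$. If $M_{A^{-1}}(\sigma)\leq\one$, then $M(\sigma)^2\leq M_A(\sigma)$.
\end{lem}
\begin{proof}
The matrices $Q_{\mu,k}=M_{P_{\mu,k}}(\sigma)$ are positive semidefinite and sum to $M$. For unit vectors $u,w$,
\[
|\langle u|M|w\rangle|^2\leq\Bigl(\sum_{\mu,k}\langle u|Q_{\mu,k}|u\rangle^{1/2}\langle w|Q_{\mu,k}|w\rangle^{1/2}\Bigr)^2
\leq\langle u|M_{A^{-1}}|u\rangle\,\langle w|M_A|w\rangle .
\]
Maximizing over $u$ gives $\|Mw\|^2\leq\langle w|M_A|w\rangle$.
\end{proof}

\begin{lem}\label{key}
$M_{K^{-1}}(\sigma)\leq\one$.
\end{lem}
\begin{proof}
For $B\subseteq\{1,\dots,N\}$ let $S_B$ be the average of the permutations of $B$. It is an orthogonal projector. Suppose $N\in B$, put $B'=B\setminus\{N\}$, and write $K=K_0+K_1$ with
\[
K_0=\hat\ell-\one+\sum_{a\notin B}(a\,N),\qquad K_1=\one+\sum_{a\in B'}(a\,N).
\]
Both terms commute with $S_{B'}$. We have $K_0\geq0$ by (\ref{jm}), and $K_1S_{B'}=|B|S_B$ by the decomposition into cosets. Hence
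\[
K\geq KS_{B'}\geq K_1S_{B'}=|B|\,S_B .
\]
This says that $\|S_BK^{-1/2}\|^2\leq1/|B|$, or equivalently
\begin{equation}\label{sym}
S_BK^{-1}S_B\leq S_B/|B| .
\end{equation}

Fix a unit vector $u\in\mathcal H$. Let $D_B$ be the projector that acts as $|u\rangle\langle u|$ on the copies in $B$ and as $\one-|u\rangle\langle u|$ on the others. The $D_B$ sum to $\one$, and $D_B=S_BD_BS_B$. Since $\sigma^{1/2}$ commutes with permutations, the positive operator $\sigma^{1/2}D_B\sigma^{1/2}$ is supported in the range of $S_B$. For $N\in B$, (\ref{sym}) gives
\[
\tr(\sigma K^{-1}D_B)=\tr(K^{-1}\sigma^{1/2}D_B\sigma^{1/2})\leq\tr(\sigma D_B)/|B| .
\]
The number $\tr(\sigma D_B)$ depends only on $m=|B|$, and $\frac Nm\binom{N-1}{m-1}=\binom Nm$. Therefore
\[
\langle u|M_{K^{-1}}|u\rangle=N\sum_{B\ni N}\tr(\sigma K^{-1}D_B)\leq\sum_{B\neq\emptyset}\tr(\sigma D_B)\leq1 .\qedhere
\]
\end{proof}

\paragraph{The upper bound.}
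The two lemmas give $M_x^2\leq M_K(\sigma_x)$ for every outcome. Since $\tr[\omega\,(a\,N)]=1/d$, we have $d\tr(\omega X)=N-1$. By (\ref{gamma}) and (\ref{avg}),
\[
\gamma(\Pi)\leq Nd\tr(\omega K)-N^2=N(d\bar\ell-1).
\]

\paragraph{The lower bound.}
Let $\sigma=|v_\mu\rangle\langle v_\mu|\otimes\one/f^\mu$ in some orthonormal basis. This state commutes with the diagonal unitaries, so the matrices $Q_{\mu,k}$ are diagonal. They sum over $k$ to $\diag(\mu_1,\dots,\mu_d)$.

The operator $\sigma P_{\mu,k}$ is a mixture of vectors of weight $\mu$ in the range of $P_{\mu-e_k}\otimes\one$. Contracting the last factor of such a vector with $\langle i|$ gives a vector of weight $\mu-e_i$ in the range of $P_{\mu-e_k}$. If $i>k$, the first $k$ entries of this weight have a larger sum than those of $\mu-e_k$, so the vector vanishes. Thus $\langle i|Q_{\mu,k}|i\rangle\neq0$ requires $i\leq k$, and then $\mu_k\leq\mu_i$. It follows that
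\[
M_{X+\hat k}(\sigma)=\sum_k\mu_kQ_{\mu,k}\leq\diag(\mu_1^2,\dots,\mu_d^2)=M(\sigma)^2 .
\]
Every outcome of $\Pi_H$ has this form, so (\ref{gamma}) and (\ref{avg}) give $\gamma(\Pi_H)\geq N(d\bar k-1)$.

\paragraph{The number of rows.}
We have $\bar\ell<d$ because the one-row diagram has positive probability. For the other estimate we use the Robinson--Schensted--Knuth (RSK) correspondence \cite{fulton}, as is usual in this subject \cite{ow}.

Form a word $w$ from $N-1$ independent letters with law $\lambda$ and one independent uniform letter, arranged in random order. In an eigenbasis of $\rho$, the permutation average of $\omega$ is diagonal and is the law of $w$. On the span of the words with given letter counts $\alpha$, the trace of $P_\mu$ is $f^\mu$ times the Kostka number $K_{\mu\alpha}$. This is the number of those words with RSK shape $\mu$. Hence $\tr(\omega P_\mu)$ is the probability that $w$ has shape $\mu$. By Schensted's theorem,
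\begin{equation}\label{lds}
\bar\ell=\mathbb E\,\mathrm{lds}(w),
\end{equation}
where $\mathrm{lds}$ is the length of the longest strictly decreasing subsequence.

Breaking ties at random turns an exchangeable word of length $m$ into a uniform permutation, and does not decrease $\mathrm{lds}$. For a uniform permutation the mean of $\mathrm{lds}$ is at most $2\sqrt m$ \cite{vk,romik}. Thus
\begin{equation}\label{vk}
\mathbb E\,\mathrm{lds}\leq2\sqrt m\qquad\text{for every exchangeable word of length }m .
\end{equation}
This gives $\bar\ell\leq2\sqrt N$ and proves Theorem \ref{main}. Inserting a further letter at a random position shows also that $\bar\ell$ is nondecreasing in $N$.

\paragraph{The corollary.}
We follow the argument of \cite{gm} for separable measurements. Coarse graining cannot increase the Fisher metric, so we may assume that the POVM elements are products. Then $\sigma_x=\bigotimes_b\sigma_{x,b}$, where group $b$ has $N_b\leq N$ copies, and
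\[
M_x-n\rho=\sum_b\Delta_{x,b},\qquad \Delta_{x,b}=M(\sigma_{x,b})-N_b\rho\,\tr\sigma_{x,b}.
\]
Each $\Delta_{x,b}$ is a linear function of $\sigma_{x,b}$ that vanishes at $\rho^{\otimes N_b}$. For $b\neq b'$ the average of $\sigma_{x,b}\otimes\sigma_{x,b'}$ is $\rho^{\otimes N_b}\otimes\rho^{\otimes N_{b'}}$. The cross terms in (\ref{gamma}) therefore vanish. Each remaining term belongs to an ensemble with average $\rho^{\otimes N_b}$. By Theorem \ref{main} and the monotonicity of $\bar\ell$, it is at most $N_b(d\bar\ell-1)$. With (\ref{cr}) we obtain
\[
\tr(J^{-1}V^{-1})\leq\tr(J^{-1}G_\Pi)\leq n(d\bar\ell-1).
\]
In coordinates with $J=\one$, the Cauchy--Schwarz inequality gives $(\tr\sqrt W)^2\leq\tr(WV)\tr(V^{-1})$. This proves the bound.

The factor (\ref{factor}) exceeds $1$ since $\bar\ell<d$. It then exceeds $d/(2\sqrt N)$ if $d<2\sqrt N$. If $d\geq2\sqrt N$, it is at least $(d^2-1)/(2d\sqrt N-1)\geq d/(2\sqrt N)$. \qed

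\section{Proof of Theorem \ref{three}}\label{appB}

Put $s_\pm=(1\pm\tr\rho^2)/2$. These are the values of $s_\nu(\lambda)$ for $\nu=(2)$ and $\nu=(1,1)$. There are four projectors $P_{\mu,k}$, the last of which is zero when $d=2$. Their weights follow from (\ref{law}):
\begin{equation}\label{table}
\begin{array}{c|cccc}
\mu,\ k & (3),\ 1 & (2,1),\ 1 & (2,1),\ 2 & (1,1,1),\ 3\\ \hline
3d\tr(\omega P_{\mu,k}) & (d+2)s_+ & 2(d+1)s_- & 2(d-1)s_+ & (d-2)s_-\\
X & 2 & 1 & -1 & -2\\
K & 3 & 3 & 1 & 1\\
K' & 3 & 2 & 2 & 1
\end{array}
\end{equation}
The last row defines $K'=\sum_\mu\mu_1P_\mu$.

\paragraph{The inequality.}
No weight of $V_\mu$ has an entry above $\mu_1$, so $M(\sigma P_\mu)\leq\mu_1\tr(\sigma P_\mu)\one$. Hence $M_{K'^{-1}}(\sigma)\leq\one$. Define $A$ by
\[
A^{-1}=\theta K^{-1}+(1-\theta)K'^{-1},\qquad\theta=2\sqrt3-3\in(0,1).
\]
By Lemma \ref{key}, $M_{A^{-1}}(\sigma)\leq\one$. The four values of $A$ are $3$, $(3+\sqrt3)/2$, $(1+\sqrt3)/2$ and $1$. Lemma \ref{cs}, (\ref{gamma}) and (\ref{avg}) give
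\begin{align*}
\gamma(\Pi)+9&\leq3(d+2)s_++(3+\sqrt3)(d+1)s_-+(1+\sqrt3)(d-1)s_++(d-2)s_-\\
&=(4+\sqrt3)d+(5-\sqrt3)-(4-2\sqrt3)s_- .
\end{align*}
This is (\ref{threebound}).

\paragraph{The Husimi measurement.}
We state the next step for general $N$, since it is needed again in Appendix \ref{appD}.

\begin{lem}\label{hook}
Let $N\geq3$, $\mu=(N-1,1,0,\dots,0)$ and
\[
T_{ij}=E_{ij}+\frac{N-1}N\Bigl(\sum_lE_{il}E_{lj}-(d-1)E_{ij}\Bigr).
\]
For every unit coherent vector $\phi\in V_\mu$ we have $\langle\phi|T_{ij}|\phi\rangle=\langle j|M(|\phi\rangle\langle\phi|)^2|i\rangle$.
\end{lem}
\begin{proof}
The $T_{ij}$ transform like the $E_{ij}$ under a change of orthonormal basis, so we may take $\phi=v_\mu$. For $i\neq j$ both sides vanish, by weights. For $i=j$,
\[
\sum_l\langle v_\mu|E_{il}E_{li}|v_\mu\rangle=\mu_i^2+\sum_{l>i}(\mu_i-\mu_l).
\]
Subtracting $(d-1)\mu_i$ leaves $N(N-2)$ for $i=1$ and $0$ for $i>1$. Hence $\langle v_\mu|T_{ii}|v_\mu\rangle=\mu_i^2$.
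\end{proof}

We have $\sum_lE_{il}E_{lj}=\sum_a|i\rangle\langle j|^{(a)}\bigl(d+\sum_{b\neq a}(a\,b)\bigr)$, where the superscript indicates the copy. For $N=3$ the lemma therefore says that $M_x^2=M_A(\sigma_x)$ for the outcomes of $\Pi_H$ in the block $(2,1)$, with $A=\one+\frac23(X+\one)$ on that block. In the other two blocks $M_x^2=3M_x$ and $M_x^2=M_x$. Using the values $3$, $7/3$, $1$, $1$ in (\ref{table}) gives (\ref{husimi3}). The blocks $(3)$ and $(1,1,1)$ contribute
\begin{equation}\label{twoblocks}
3(d+2)s_++(d-2)s_-
\end{equation}
to $\gamma+9$.

\paragraph{Sharpness.}
Fix $2\leq r<d$. Let $\rho$ be diagonal, with $r$ eigenvalues $\alpha$ followed by $d-r$ eigenvalues $\varepsilon$, where $r\alpha+(d-r)\varepsilon=1$. We keep the Husimi measurement in the blocks $(3)$ and $(1,1,1)$ and change it in the block $\mu=(2,1)$, where $f^\mu=2$.

Let $W_0\subset V_\mu$ be spanned by the weight vectors that involve only the first $r$ basis vectors. It is irreducible under $U(r)$; let $m_0$ be its dimension. For $j>r$, let $W_j$ be spanned by the weight vectors that involve $|j\rangle$ once and the first $r$ basis vectors twice. By the branching rule,
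\[
W_j\cong\Lambda^2\mathbb C^r\oplus\mathrm{Sym}^2\mathbb C^r
\]
under $U(r)$, with dimensions $m_1=r(r-1)/2$ and $m_2=r(r+1)/2$. The operator $\pi_\mu(\rho)$ equals $\alpha^3$ on $W_0$ and $\alpha^2\varepsilon$ on $W_j$.

Write $v=v_\mu\in W_0$, and split $y=E_{j1}v\in W_j$ into its two components $y_1+y_2$. Then $\|y\|^2=2$, and $E_{12}y=-E_{j2}v$ has norm $1$. The vector $y$ has $U(r)$-weight $(1,1,0,\dots,0)$, so $E_{12}y_1=0$ and $\|E_{12}y_2\|^2=2\|y_2\|^2$. Hence
\[
\|y_1\|^2=\tfrac32,\qquad\|y_2\|^2=\tfrac12 .
\]
For $U\in U(r)$ define
\[
\chi_j=\sqrt{m_1}\,\frac{y_1}{\|y_1\|}+\sqrt{m_2}\,\frac{y_2}{\|y_2\|},\qquad
\phi_{j,U,\pm}=\pi_\mu(U)\bigl(\beta v\pm\alpha\sqrt\varepsilon\,\chi_j\bigr),\qquad
\beta^2=\frac{\alpha^3m_0}{d-r}.
\]
Average $|\phi_{j,U,\pm}\rangle\langle\phi_{j,U,\pm}|$ over the sign and over $U$, and sum over $j$. The two components of $W_j$ are inequivalent, so by Schur's lemma the result is the restriction of $\pi_\mu(\rho)$ to $W_0\oplus\bigoplus_jW_j$. We add the positive remainder of $\pi_\mu(\rho)$ as one more element. By (\ref{ens}) this defines a POVM on the block, and the last element contributes $F\geq0$.

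The value $F(\phi_{j,U,\pm})$ does not depend on $U$, because $U$ commutes with $\rho$. Take $U=\one$ and keep only the $(1,j)$ term in $\tr(\rho^{-1}M^2)=\sum_{i,l}|M_{il}|^2/\lambda_l$. This gives
\[
F(\phi_{j,U,\pm})\geq\frac{\alpha^2\beta^2|\langle\chi_j|y\rangle|^2}{\beta^2+\alpha^2\varepsilon\|\chi_j\|^2}.
\]
As $\varepsilon\to0$ the right side tends to
\[
\frac1{r^2}\Bigl(\sqrt{3m_1/2}+\sqrt{m_2/2}\Bigr)^2=1-\frac1{2r}+\frac{\sqrt3}2\sqrt{1-r^{-2}} .
\]
The block contributes at least $2(d-r)$ times this number in the limit. Also $s_\pm\to(r\pm1)/(2r)$, so (\ref{twoblocks}) tends to $(2+1/r)d+O(1)$. For each fixed $r$ we conclude that
\[
\liminf_{d\to\infty}\ \sup_\rho\ \frac{\Gamma_3(\rho)}{d-1}\geq4+\sqrt3\,\sqrt{1-r^{-2}} .
\]
Letting $r\to\infty$ and using (\ref{threebound}) completes the proof. \qed

\section{Proof of Theorem \ref{order}}\label{appC}

Let $\ell_0=\tr(\rho^{\otimes N}\hat\ell)$. As in (\ref{lds}), this is the mean of $\mathrm{lds}$ for a word of $N$ independent letters with law $\lambda$. A strictly decreasing subsequence contains at most $m$ letters from $\{1,\dots,m\}$. The other letters form a word of mean length $Nq_m$, which is exchangeable given its length. By (\ref{vk}) and Jensen's inequality, $\ell_0\leq m+2\sqrt{Nq_m}$ for every $m$. Thus $\ell_0\leq R$.

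Deleting the uniform letter in (\ref{lds}) gives $\bar\ell\leq\ell_0+1\leq R+1$. Since $R\geq1$ and $d\geq2$,
\[
d\bar\ell-1\leq dR+d-1\leq3(d-1)R .
\]

For the lower bound we use the following result of Pelecanos, Spilecki and Wright \cite[Section 1.1]{psw}. There is a Hermitian matrix $\hat\rho$, a function of the outcome of $\Pi_H$, such that for every state $\rho$ we have $\mathbb E\hat\rho=\rho$ and
\[
\mathbb E[\hat\rho\otimes\hat\rho]=\frac{N-1}N\rho\otimes\rho+\frac1N(\rho\otimes\one+\one\otimes\rho)\mathsf S+\frac{\ell_0}{N^2}\mathsf S-\mathsf L .
\]
Here $\mathsf S$ is the swap, and $\mathsf L$ is a positive linear combination of terms $(C\otimes C)\mathsf S$ with $C\geq0$. For Hermitian $O$ we have $\tr[(O\otimes O)(C\otimes C)\mathsf S]=\tr[(C^{1/2}OC^{1/2})^2]\geq0$. If $\tr(\rho O)=0$, it follows that
\begin{equation}\label{var}
\mathrm{Var}\,\tr(O\hat\rho)\leq\frac2N\tr(\rho O^2)+\frac R{N^2}\tr O^2 .
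\end{equation}

In an eigenbasis of $\rho$, and for $i<j$, let $O$ be either $|i\rangle\langle j|+|j\rangle\langle i|$ or $\mathrm i(|i\rangle\langle j|-|j\rangle\langle i|)$. The direction $\delta=O/2$ has the SLD $O/(\lambda_i+\lambda_j)$. These $d(d-1)$ directions are therefore $J$-orthogonal, with $J(\delta,\delta)=1/(\lambda_i+\lambda_j)$. The derivative of $\tr(O\rho)$ along $\delta$ is $1$. The classical Cram\'er--Rao inequality and (\ref{var}) give
\[
\frac{G_{\Pi_H}(\delta,\delta)}{J(\delta,\delta)}\geq\frac N2\,g(\lambda_i+\lambda_j),\qquad g(z)=\frac{Nz}{Nz+R}.
\]
The function $g$ is concave, so $2g(\lambda_i+\lambda_j)\geq g(2\lambda_i)+g(2\lambda_j)$. Summing over the directions,
\[
\gamma(\Pi_H)\geq N\sum_{i<j}g(\lambda_i+\lambda_j)\geq\frac{N(d-1)}2\sum_ig(2\lambda_i).
\]
Let $m$ be the number of indices with $2N\lambda_i\geq R$. Then $\sum_ig(2\lambda_i)\geq m/2+Nq_m/R$. If $m\geq R$, this is at least $R/2$. Otherwise the definition of $R$ gives $Nq_m\geq(R-m)^2/4$, and the sum is at least $(R^2+m^2)/(4R)$. In both cases it is at least $R/4$, so $\gamma(\Pi_H)\geq N(d-1)R/8$. \qed

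\section{Proof of Theorem \ref{class}}\label{appD}

\paragraph{The optimal cases.}
The case $N\leq2$ follows from Theorem \ref{main}. We include the other two for completeness. Write a permutation invariant state as $\sigma=\sum_\mu w_\mu\sigma_\mu$, with $\sigma_\mu$ a state in the block $\mu$. Convexity of the matrix square gives $M(\sigma)^2\leq\sum_\mu w_\mu M(\sigma_\mu)^2$. The spectrum of $M(\sigma_\mu)$ is a convex combination of weights of $V_\mu$, so it is majorized by $\mu$. Hence
\[
\tr M(\sigma_\mu)^2\leq\sum_i\mu_i^2,\qquad\text{and}\qquad
M(\sigma_\mu)^2\leq NM(\sigma_\mu)-\mu_1\mu_2\one\quad\text{if }d=2 .
\]
If $\rho=\one/d$ or $d=2$, these inequalities bound $\tr[\rho^{-1}M(\sigma)^2]$ by a linear function of $\sigma$. Its average is the same for all POVMs, and equality holds for every outcome of $\Pi_H$. So $\Pi_H$ is optimal.

\paragraph{A vector that is better than the coherent ones.}
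Now let $d\geq3$, $N\geq3$ and $\rho\neq\one/d$. Choose an orthonormal basis with $\langle3|\rho^{-1}|1\rangle\neq0$, which is possible since $\rho^{-1}$ is not a multiple of $\one$. Let $\mu=(N-1,1,0,\dots,0)$, $v=v_\mu$ and
\[
T=\sum_{i,j}\langle i|\rho^{-1}|j\rangle\,T_{ij}.
\]
This is a Hermitian operator on $V_\mu$. By Lemma \ref{hook},
\begin{equation}\label{coh}
F(\phi)=\langle\phi|T|\phi\rangle\qquad\text{for every coherent }\phi\in V_\mu .
\end{equation}
The commutation relations give
\[
\|E_{31}v\|^2=N-1,\qquad\|E_{32}E_{21}v\|^2=2(N-2),\qquad\langle E_{31}v|E_{32}E_{21}v\rangle=N-2 .
\]
The Gram determinant is $N(N-2)>0$. Hence the component $\zeta$ of $E_{32}E_{21}v$ orthogonal to $E_{31}v$ is nonzero. It has weight $\mu-e_1+e_3$, so it is orthogonal to $v$ and to all the vectors $E_{ij}v$. For complex $z\to0$ it follows that
\[
F(v+z\zeta)=F(v)+O(|z|^2).
\]
On the other hand, by weights only $T_{31}$ contributes to $\langle\zeta|T|v\rangle$. For $l\neq2$ the vector $E_{3l}E_{l1}v$ is a multiple of $E_{31}v$. Therefore
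\[
\langle\zeta|T|v\rangle=\frac{N-1}N\,\langle3|\rho^{-1}|1\rangle\,\|\zeta\|^2\neq0 ,
\]
and the expectation of $T$ does change at first order in $z$. Since $F(v)=\langle v|T|v\rangle$, a small $z$ with a suitable phase gives a vector $\chi=v+z\zeta$ with
\begin{equation}\label{gain}
F(\chi)>\langle\chi|T|\chi\rangle .
\end{equation}

\paragraph{A better measurement.}
Write $\Pi_H(\mu,U)=C(U)\otimes\one$. The operators $C(U)$ span the Hermitian operators on $V_\mu$. Indeed, suppose that $\tr[ZC(U)]=0$ for all $U$. Then $\langle v|\pi_\mu(g)^\dagger Z\pi_\mu(g)|v\rangle=0$ for all $g\in GL(d)$. This expression is a polynomial in $g$ and $\bar g$, so it also vanishes when the two occurrences of $g$ are taken independently. Irreducibility then gives $Z=0$.

Put $\psi=\pi_\mu(\rho^{-1/2})\chi$. By the spanning property there is a continuous real function $b$ with $|\psi\rangle\langle\psi|=\int b(U)C(U)\,dU$. For small $\varepsilon>0$ the operators
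\[
\varepsilon|\psi\rangle\langle\psi|,\qquad(1-\varepsilon b(U))\,C(U)\,dU
\]
form a POVM on $V_\mu$. Let $\Pi$ consist of these operators, tensored with $\one$, and of the Husimi measurement in the other blocks. Conjugation by $\pi_\mu(\rho^{1/2})$ preserves coherent vectors and maps $|\psi\rangle\langle\psi|$ to $|\chi\rangle\langle\chi|$. By Lemma \ref{trace}, (\ref{coh}) and (\ref{gain}),
\[
\gamma(\Pi)-\gamma(\Pi_H)=\varepsilon f^\mu\bigl(F(\chi)-\langle\chi|T|\chi\rangle\bigr)>0 .
\]
Thus $\Pi_H$ is not optimal. \qed

\begin{thebibliography}{99}
\bibitem{helstrom} C.~W. Helstrom, \emph{Quantum Detection and Estimation Theory}, Academic Press, New York (1976).
\bibitem{bc} S.~L. Braunstein and C.~M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{petz} D. Petz, Monotone metrics on matrix spaces, Linear Algebra Appl. \textbf{244}, 81 (1996).
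\bibitem{go} D.~P.~K. Ghikas and F.~D. Oikonomou, A new information metric and a possible higher bound for a class of measurements in the quantum estimation problem, arXiv:1210.1977 (2012).
\bibitem{gm} R.~D. Gill and S. Massar, State estimation for large ensembles, Phys. Rev. A \textbf{61}, 042312 (2000).
\bibitem{zhu} H. Zhu, \emph{Quantum State Estimation and Symmetric Informationally Complete POMs}, Ph.D. thesis, National University of Singapore (2012).
\bibitem{zh} H. Zhu and M. Hayashi, Universally Fisher-symmetric informationally complete measurements, Phys. Rev. Lett. \textbf{120}, 030404 (2018).
\bibitem{slater1} P.~B. Slater, Increased efficiency of quantum state estimation using non-separable measurements, arXiv:quant-ph/0006009 (2000).
\bibitem{ccy} H. Chen, Y. Chen and H. Yuan, Information geometry under hierarchical quantum measurement, Phys. Rev. Lett. \textbf{128}, 250502 (2022).
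\bibitem{cll} S. Chen, J. Li and A. Liu, An optimal tradeoff between entanglement and copy complexity for state tomography, Proc. 56th ACM Symposium on Theory of Computing (2024), arXiv:2402.16353.
\bibitem{klmr} U. Keskin, J. Luo, M. Majid and M. Radzihovsky, Tight lower bounds for state tomography with limited entanglement, arXiv:2609.05718 (2026).
\bibitem{nz} A. Nayak and X. Zhou, Optimal low-rank quantum state tomography with bounded-sample joint measurements, arXiv:2609.10514 (2026).
\bibitem{psw} A. Pelecanos, J. Spilecki and J. Wright, The debiased Keyl's algorithm: a new unbiased estimator for full state tomography, arXiv:2510.07788 (2025).
\bibitem{fulton} W. Fulton, \emph{Young Tableaux}, Cambridge University Press (1997).
\bibitem{ov} A. Okounkov and A. Vershik, A new approach to representation theory of symmetric groups, Selecta Math. \textbf{2}, 581 (1996).
\bibitem{keyl} M. Keyl, Quantum state estimation and large deviations, Rev. Math. Phys. \textbf{18}, 19 (2006).
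\bibitem{slater2} P.~B. Slater, Quantum and Fisher information from the Husimi and related distributions, arXiv:quant-ph/0504066 (2005).
\bibitem{ow} R. O'Donnell and J. Wright, Efficient quantum tomography, Proc. 48th ACM Symposium on Theory of Computing (2016).
\bibitem{vk} A.~M. Vershik and S.~V. Kerov, Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group, Funct. Anal. Appl. \textbf{19}, 21 (1985).
\bibitem{romik} D. Romik, \emph{The Surprising Mathematics of Longest Increasing Subsequences}, Cambridge University Press (2015), Chapter 1.
\end{thebibliography}
\end{document}
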